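\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S_0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Short Proof of Blow-up for Mass-Critical Fractional NLS]{A Short Proof of Finite-Time Blow-up for the Radial Mass-Critical Fractional Nonlinear Schr\"odinger Equation}
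\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Dinh that the equation
\[
i\partial_tu=(-\Delta)^su-|u|^{4s/N}u,\quad N\ge2,\quad \frac12<s<1,
\]
has no radial strong solution of negative energy that is global in either time direction. The virial computation is carried out on the Caffarelli--Silvestre extension, with a vector field that is radial in the upper half-space. It produces a weighted Dirichlet integral, which controls the nonlinear error by the trace inequality and the virial observable by H\"older's inequality. No dyadic decomposition, resolvent estimate or regularization of the multiplier is needed. The proof bounds the total lifespan in terms of the mass and the energy. For every $\frac12<s<1$, it extends to radial $H^s$ solutions that conserve these two quantities.
\end{abstract}

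\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:fnls}
i\partial_tu=(-\Delta)^su-|u|^{p}u,\quad u(0)=u_0,
\end{equation}
on $\R^N$, under the standing assumptions
\begin{equation}\label{eq:range}
N\ge2,\quad \frac12<s<1,\quad p:=\frac{4s}N,\quad q:=p+2.
\end{equation}
Its conserved mass and energy are
\[
M(u):=\|u\|_{L^2}^2,\quad
E(u):=\frac12\|(-\Delta)^{s/2}u\|_{L^2}^2-\frac1q\|u\|_{L^q}^q.
\]
The power $p$ is mass-critical: the symmetry
\begin{equation}\label{eq:scaling}
u(t,x)\longmapsto\lambda^{N/2}u(\lambda^{2s}t,\lambda x)
\end{equation}
leaves $M$ unchanged and multiplies $E$ by $\lambda^{2s}$.

When $s=1$, negative energy leads to finite-time blow-up. This is due to Glassey \cite{Glassey} for data of finite variance, to Ogawa and Tsutsumi \cite{OT} for radial data, and to Liu \cite{Liu} for general $H^1$ data. For fractional dispersion in one dimension, blow-up near the ground state was proved by Lan \cite{Lan} for $s$ close to $1$, and by Park \cite{Park} for even solutions of the half-wave equation.

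In the range \eqref{eq:range}, Boulenger, Himmelsbach and Lenzmann \cite{BHL} derived a localized virial identity from Balakrishnan's resolvent formula. They deduced that a radial solution of negative energy either blows up in finite time or has $\dot H^s$ norm growing at least like $t^s$. Nguyen and Dinh \cite{ND} recently excluded the second possibility. Our aim is a simpler proof of their theorem, which we obtain in the following quantitative form.

\begin{theorem}[Finite-time blow-up for strong radial solutions]\label{thm:main}
Assume \eqref{eq:range}. If $u\in C((-T_-,T_+);H^{2s}_{\rm rad}(\R^N))$ solves \eqref{eq:fnls} and $E(u_0)<0$, then $T_+$ and $T_-$ are finite. More precisely, with $m:=M(u_0)$,
\begin{equation}\label{eq:lifespan}
T_++T_-\le C_{N,s}\,\frac{m+m^{1+\frac1{N-2s}}}{|E(u_0)|}.
\end{equation}
\end{theorem}

The finiteness of $T_\pm$ is \cite[Theorem 1.1]{ND}. The bound \eqref{eq:lifespan} is not stated there, although it could also be extracted from the estimates of that paper.

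We also recover the two corollaries of \cite{ND}. In the first, the virial argument no longer uses Strichartz estimates, so the condition $s\ge N/(2N-1)$ is needed only for the local theory.

\begin{corollary}[Energy-space solutions]\label{cor:energy}
Assume \eqref{eq:range}. The bound \eqref{eq:lifespan} holds for every solution $u\in C((-T_-,T_+);H^{s}_{\rm rad}(\R^N))$ of \eqref{eq:fnls} that conserves mass and energy and has $E(u_0)<0$. In particular, if $s\ge N/(2N-1)$, the maximal solution issued from any $u_0\in H^s_{\rm rad}(\R^N)$ with $E(u_0)<0$ has finite lifespan, and its $H^s$ norm diverges at both endpoints.
\end{corollary}

\begin{corollary}[Strong instability]\label{cor:instability}
Assume \eqref{eq:range} and $s\ge N/(2N-1)$. Let $\mu>0$, and let $Q\in H^s_{\rm rad}(\R^N)$ be a positive ground state of $(-\Delta)^sQ+\mu Q=Q^{p+1}$. For every $c>1$, the solution with data $cQ$ blows up in finite time.
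\end{corollary}

We now explain the proof and its sources. The overall scheme is that of \cite{ND}, and it appears for local equations in \cite{NDquad,LDinh,NDbih}. The dilation field $x$ is replaced by a bounded field $(1-\omega)x$, where $\omega$ vanishes only at the origin. This creates a negative kinetic term, the \emph{defect}, in the virial identity. The defect absorbs the nonlinear localization error, as in \cite{OT}, and it also dominates a superlinear power of the virial observable. The observation that $\omega$ should vanish to order exactly $2s$ is also taken from \cite{ND}.

In \cite{ND} the defect is an integral of weighted norms of the resolvents $(-\Delta+\mu)^{-1}u$. Most of the work consists in comparing it with fractional Sobolev norms on dyadic annuli, through commutator identities and off-diagonal heat kernel bounds. The singularity of the multiplier at the origin requires a further approximation argument.

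We avoid these steps by working with the extension $U(z)$ of $u$ to the half-space, where $z=(x,y)\in\R^N\times(0,\infty)$ \cite{CS}. The main point is to extend the vector field \emph{radially in $z$}, as $(1-\omega(|z|))z$. The defect is then a constant multiple of
\[
\iint \omega(|z|)\,|\nabla_{x,y}U|^2\,y^{1-2s}\,dx\,dy.
\]
Since it contains the full gradient, including $\partial_yU$, the trace inequality applies directly to $\sqrt\omega\,U$. This replaces the dyadic comparison. The virial observable is also an integral over the half-space, and H\"older's inequality bounds it by the defect and the mass.

The individual tools are known. Testing the extension equation with $z\cdot\nabla U$ is the usual route to Pohozaev identities for elliptic problems; see, for instance, \cite{FW}. Estimating a boundary integral by writing it as a half-space integral is the method of Lenzmann and Schikorra \cite{LS}. The extension has been applied to other dispersive equations, for example in \cite{CLS}. Finally, we bound $T_++T_-$ by integrating the differential inequality over the whole line, as Yang \cite{Yang} does for the cubic NLS. No result of \cite{ND} or \cite{BHL} is used in the proof of Theorem~\ref{thm:main}.

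Section~\ref{sec:prelim} recalls the extension, and Section~\ref{sec:weight} introduces the multiplier. Sections~\ref{sec:defect}--\ref{sec:observable} contain one estimate each, and these are combined in Section~\ref{sec:blowup} to prove Theorem~\ref{thm:main}. The corollaries are proved in Section~\ref{sec:instability} and Appendix~\ref{app:energy}.

\section{Preliminaries}\label{sec:prelim}

We write $L:=(-\Delta)^s$, $F(u):=|u|^pu$, $\ip fg:=\int_{\R^N}\overline fg\,dx$ and $\|f\|_{\dot H^\alpha}:=\||\xi|^\alpha\widehat f\|_{L^2}$. Unless otherwise stated, constants depend only on $N$ and $s$. Let
\[
\cS:=\{u:\widehat u\in C_c^\infty(\R^N\setminus\{0\})\}.
\]
The radial elements of $\cS$ are dense in $H^{2s}_{\rm rad}$.

\subsection{Local theory}\label{subsec:local}

By Sobolev embedding, $H^s\subset L^q$ and $H^{2s}\subset H^1\cap L^{2p+2}$. Hence $L$ and $F$ map $H^{2s}$ continuously into $L^2$, and a solution in $C(I;H^{2s})$ belongs to $C^1(I;L^2)$. Pairing the equation with $u$ and with $\partial_tu$ shows that it conserves mass and energy.

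The following result is needed only for the corollaries; see \cite{GW} and \cite[Proposition 2.5]{Dinh}. If $s\ge N/(2N-1)$, every $u_0\in H^s_{\rm rad}$ generates a maximal solution in $C((-T_-,T_+);H^s_{\rm rad})$. This solution conserves mass and energy, and its $H^s$ norm diverges at any finite endpoint.

\subsection{Hardy and radial Sobolev inequalities}

We use Hardy's inequality \cite{Herbst},
\begin{equation}\label{eq:hardy}
\||x|^{-\alpha}f\|_{L^2}\le C_{N,\alpha}\|f\|_{\dot H^\alpha},\quad f\in H^\alpha,\quad 0\le\alpha<\frac N2,
\end{equation}
and the inequality of Cho and Ozawa \cite{CO}, valid because $\frac12<s<\frac N2$,
\begin{equation}\label{eq:radial}
|f(x)|\lesssim|x|^{s-\frac N2}\|f\|_{\dot H^s},\quad f\in H^s_{\rm rad},\quad x\ne0.
\end{equation}

\subsection{The Caffarelli--Silvestre extension}

The material here is standard \cite{CS}, and we include the short derivations. With $K_\nu$ the modified Bessel function, put
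\[
\kappa(\tau):=\frac{2^{1-s}}{\Gamma(s)}\tau^sK_s(\tau),\quad
k(\tau):=\frac{2^{1-s}}{\Gamma(s)}\tau^{1-s}K_{1-s}(\tau).
\]
These functions are continuous on $[0,\infty)$, decay exponentially, and satisfy \cite[Chapter 10]{NIST}
\begin{equation}\label{eq:ode}
\kappa'=-\tau^{2s-1}k,\quad k'=-\tau^{1-2s}\kappa,\quad \kappa(0)=1,\quad d_s:=k(0)>0.
\end{equation}
By \eqref{eq:ode}, all the functions $(\tau\partial_\tau)^j\kappa$ and $(\tau\partial_\tau)^jk$ are also continuous on $[0,\infty)$ and decay exponentially.

On $\HH:=\R^N\times(0,\infty)$ we use the notation
\[
z=(x,y),\quad r=|z|,\quad \nabla=\nabla_z,\quad d\sigma:=d_s^{-1}y^{1-2s}\,dz.
\]
The extension $U$ of $u\in\cS$ is defined through its Fourier transform in $x$:
\[
\widehat U(\xi,y):=\kappa(y|\xi|)\widehat u(\xi),\quad\text{so that}\quad
y^{1-2s}\partial_y\widehat U=-|\xi|^{2s}k(y|\xi|)\widehat u(\xi).
\]
Thus $U$ and $y^{1-2s}\partial_yU$ are continuous on $\overline\HH$ and rapidly decreasing in $z$, and they remain so after any number of applications of $\partial_{x_j}$ and $y\partial_y$. Since $2s>1$, it follows that $\nabla U$ and $(z\cdot\nabla)\nabla U$ are bounded and rapidly decreasing. This justifies the integrations by parts below. Moreover, \eqref{eq:ode} gives
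\[
\dv(y^{1-2s}\nabla U)=0,\quad U|_{y=0}=u,\quad -y^{1-2s}\partial_yU|_{y=0}=d_sLu.
\]

\begin{lemma}[Green's formula and the trace inequality]\label{lem:green}
Let $W\in C(\overline\HH)\cap C^1(\HH)$ be bounded, with $\nabla W\in L^2(d\sigma)$ and $w:=W(\cdot,0)\in L^2$. Then, for every $u\in\cS$,
\begin{equation}\label{eq:green}
\ip{Lu}{w}=\int_\HH\nabla\overline U\cdot\nabla W\,d\sigma.
\end{equation}
Consequently,
\begin{equation}\label{eq:trace}
\|u\|_{\dot H^s}=\|\nabla U\|_{L^2(d\sigma)},\quad
\|w\|_{\dot H^s}\le\|\nabla W\|_{L^2(d\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:green}, integrate by parts on $\{y>\varepsilon\}$ and let $\varepsilon\downarrow0$. The choice $W=U$ gives the equality in \eqref{eq:trace}. Therefore $|\ip{Lu}w|\le\|u\|_{\dot H^s}\|\nabla W\|_{L^2(d\sigma)}$ for all $u\in\cS$. As $|\xi|^s\widehat u$ ranges over $C_c^\infty(\R^N\setminus\{0\})$, the inequality in \eqref{eq:trace} follows by duality.
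\end{proof}

\begin{lemma}[Two quantities controlled by the mass]\label{lem:mass}
For $u\in\cS$,
\begin{equation}\label{eq:mass}
\int_\HH y|\nabla U|^2\,dz+\int_\HH|x|^{2s-2}|U|^2\,d\sigma\lesssim M(u).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem and the substitution $\tau=y|\xi|$, the first integral equals $M(u)\int_0^\infty\tau(\kappa^2+\kappa'^2)\,d\tau$. For the second, apply \eqref{eq:hardy} with $\alpha=1-s$ for each fixed $y$. This bounds it by a constant times
\[
\int_{\R^N}|\widehat u|^2\int_0^\infty y^{1-2s}|\xi|^{2-2s}\kappa(y|\xi|)^2\,dy\,d\xi
=M(u)\int_0^\infty\tau^{1-2s}\kappa^2\,d\tau.
\]
Both integrals in $\tau$ are finite.
\end{proof}

\section{The localization and its geometry}\label{sec:weight}

For $r\ge0$, set
\[
h(r):=\frac1{1+r^{2s}},\quad \omega(r):=1-h(r)=r^{2s}h(r),\quad b(r):=Nh(r)+rh'(r).
\]
These functions are evaluated at $|z|$ on $\HH$ and at $|x|$ on $\R^N$. Our vector field on $\R^N$ is
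\[
X(x):=h(|x|)x,\quad\text{with}\quad \dv X=b.
\]
The identities $r\omega'=2s\omega h$ and $b=(1-\omega)(N-2s\omega)$ give
\begin{equation}\label{eq:weight}
0\le r\omega'\le2s\omega,\quad r|b'|\lesssim\omega,\quad 0\le b\le Nh,\quad 0\le N-b\lesssim\omega.
\end{equation}
Since $h\le1$ and $2s>1$, we also have
\begin{equation}\label{eq:X}
|X(x)|\le|x|\,h(|x|)^{\frac1{2s}}=\omega(|x|)^{\frac1{2s}},
\end{equation}
and $h$, $b$, $X$ are bounded and Lipschitz. The operator
\[
A:=X\cdot\nabla_x+\tfrac12b
\]
is therefore bounded from $H^1$ to $L^2$, and it is skew-symmetric. Define the virial observable
\[
\cM(u):=\im\ip u{Au}=\im\int_{\R^N}\overline u\,X\cdot\nabla_xu\,dx.
\]
Skew-symmetry gives $\cM(f)-\cM(g)=\im\ip{f-g}{A(f+g)}$. Hence, for every curve $v\in C(I;H^1)\cap C^1(I;L^2)$,
\begin{equation}\label{eq:derivative}
\frac d{dt}\cM(v)=2\re\ip{i\partial_tv}{Av}.
\end{equation}
In particular, along a strong solution of \eqref{eq:fnls},
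\begin{equation}\label{eq:virial}
\frac d{dt}\cM(u)=2\cV(u),\quad\text{where}\quad \cV(u):=\re\ip{Lu-F(u)}{Au}.
\end{equation}
The functionals $\cM$ and $\cV$ are continuous on $H^{2s}$, so it suffices to estimate them on $\cS$.

\section{The defect and radial weighted interpolation}\label{sec:defect}

For $u\in\cS$, define the defect
\[
\cD(u):=\int_\HH\omega|\nabla U|^2\,d\sigma.
\]
Since $\omega r^{-2}\le r^{2s-2}\le|x|^{2s-2}$, Lemma~\ref{lem:mass} yields
\begin{equation}\label{eq:lower}
\int_\HH\frac\omega{r^2}|U|^2\,d\sigma\lesssim M(u).
\end{equation}

\begin{proposition}[Radial weighted interpolation]\label{prop:interpolation}
For radial $u\in\cS$,
\begin{equation}\label{eq:interpolation}
\int_{\R^N}\omega|u|^q\,dx\lesssim M(u)\bigl(\cD(u)+M(u)\bigr)^{\frac{2s}N}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:weight}, $|\nabla\sqrt\omega|\le s\sqrt\omega/r$. The trace inequality for $W=\sqrt\omega\,U$, together with \eqref{eq:lower}, gives
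\[
\|\sqrt\omega\,u\|_{\dot H^s}^2\le\int_\HH|\nabla(\sqrt\omega\,U)|^2\,d\sigma\lesssim\cD(u)+M(u).
\]
Put $\theta:=p/2=2s/N<1$. By \eqref{eq:radial} and $\omega\le|x|^{2s}$,
\[
\omega|u|^p=\omega^{1-\theta}|\sqrt\omega\,u|^{2\theta}
\lesssim|x|^{2s(1-\theta)+(2s-N)\theta}\bigl(\cD(u)+M(u)\bigr)^\theta.
\]
The exponent of $|x|$ is $2s-N\theta=0$. Multiply by $|u|^2$ and integrate.
\end{proof}

\section{Localized fractional virial inequality}\label{sec:virial}

\begin{proposition}[Coercive virial inequality]\label{prop:virial}
For radial $u\in\cS$,
\begin{equation}\label{eq:coercive}
\cV(u)\le2sE(u)-\frac s2\cD(u)+C\Bigl(M(u)+M(u)^{\frac N{N-2s}}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The kinetic term.}
The function
\[
W:=h\,z\cdot\nabla U+\tfrac12bU
\]
satisfies the hypotheses of Lemma~\ref{lem:green}, and its boundary value is $Au$. Writing $\partial_r=r^{-1}z\cdot\nabla$, the product rule gives
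\[
\re\bigl(\nabla\overline U\cdot\nabla W\bigr)
=\Bigl(h+\frac b2\Bigr)|\nabla U|^2+\frac h2\,z\cdot\nabla|\nabla U|^2
+rh'|\partial_rU|^2+\frac{b'}2\re\bigl(U\partial_r\overline U\bigr).
\]
We integrate the second term by parts, using
\[
\dv(y^{1-2s}hz)=y^{1-2s}\bigl(b+(2-2s)h\bigr).
\]
There is no boundary contribution, because $y^{2-2s}h|\nabla U|^2\to0$ as $y\downarrow0$. The coefficient of $|\nabla U|^2$ becomes $h+\frac b2-\frac b2-(1-s)h=sh$. Thus \eqref{eq:green} reads
\begin{equation}\label{eq:rellich}
\re\ip{Lu}{Au}=\int_\HH\Bigl(sh|\nabla U|^2+rh'|\partial_rU|^2+\frac{b'}2\re\bigl(U\partial_r\overline U\bigr)\Bigr)d\sigma.
\end{equation}
By \eqref{eq:trace} and $h=1-\omega$, the first term contributes $s\|u\|_{\dot H^s}^2-s\cD(u)$. The second is nonpositive. For the third we use $|b'|\lesssim\omega/r$, the Cauchy--Schwarz inequality and \eqref{eq:lower}. Altogether,
\begin{equation}\label{eq:kinetic}
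\re\ip{Lu}{Au}\le s\|u\|_{\dot H^s}^2-s\cD(u)+C\sqrt{M(u)\cD(u)}.
\end{equation}

\emph{Step 2: The nonlinear term.}
An integration by parts in $\R^N$ gives
\begin{equation}\label{eq:potential}
\re\ip{F(u)}{Au}=\int_{\R^N}\Bigl(\frac1qX\cdot\nabla_x|u|^q+\frac b2|u|^q\Bigr)dx
=\frac{2s}{Nq}\int_{\R^N}b|u|^q\,dx.
\end{equation}
Subtract \eqref{eq:potential} from \eqref{eq:kinetic}. Since $b\ge N-C\omega$ and $s\|u\|_{\dot H^s}^2-\frac{2s}q\|u\|_{L^q}^q=2sE(u)$, Proposition~\ref{prop:interpolation} yields
\[
\cV(u)\le2sE(u)-s\cD(u)+C\sqrt{M(u)\cD(u)}+CM(u)\bigl(\cD(u)+M(u)\bigr)^{\frac{2s}N}.
\]
As $2s/N<1$, Young's inequality gives \eqref{eq:coercive}.
\end{proof}

\section{The virial--defect estimate}\label{sec:observable}

\begin{proposition}[Virial--defect estimate]\label{prop:observable}
For $u\in\cS$,
\begin{equation}\label{eq:observable}
|\cM(u)|\lesssim M(u)+M(u)^{1-\frac1{2s}}\cD(u)^{\frac1{2s}}.
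\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:derivative} to the curve $y\mapsto U(\cdot,y)$, which starts at $u$ and tends to $0$ in $H^1$. Integrating in $y$ and using $0\le b\le Nh$, we get
\[
|\cM(u)|\le2\int_0^\infty|\ip{\partial_yU}{AU}|\,dy
\lesssim\int_\HH\Bigl(|X(x)||\nabla U|^2+h(|x|)|U||\nabla U|\Bigr)dz.
\]
For the last term, note that
\[
2h(|x|)|U||\nabla U|\le y^{1-2s}|x|^{2s-2}|U|^2+y^{2s-1}|x|^{2-2s}h(|x|)^2|\nabla U|^2.
\]
The coefficient of $|\nabla U|^2$ here is at most $y^{2s-1}|X(x)|^{2-2s}\le y+|X(x)|$. By Lemma~\ref{lem:mass},
\[
|\cM(u)|\lesssim M(u)+\int_\HH|X(x)||\nabla U|^2\,dz.
\]
Finally, \eqref{eq:X} and the monotonicity of $\omega$ give
\[
|X(x)|\le\omega(r)^{\frac1{2s}}=y^{1-\frac1{2s}}\bigl(y^{1-2s}\omega(r)\bigr)^{\frac1{2s}}.
\]
By H\"older's inequality and Lemma~\ref{lem:mass} again,
\[
\int_\HH|X(x)||\nabla U|^2\,dz
\lesssim\Bigl(\int_\HH y|\nabla U|^2\,dz\Bigr)^{1-\frac1{2s}}\cD(u)^{\frac1{2s}}
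\lesssim M(u)^{1-\frac1{2s}}\cD(u)^{\frac1{2s}}.\qedhere
\]
\end{proof}

\section{Proof of finite-time blow-up}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For radial $f\in\cS$ with $M(f)\le m$, Proposition~\ref{prop:observable} gives $m^{1-2s}|\cM(f)|^{2s}\lesssim m+\cD(f)$. Inserting this in Proposition~\ref{prop:virial}, we find constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:closed}
\cV(f)\le2sE(f)+B-c_0m^{1-2s}|\cM(f)|^{2s},\quad B:=C_0\bigl(m+m^{\frac N{N-2s}}\bigr).
\end{equation}
Every term is continuous on $H^{2s}$, so \eqref{eq:closed} holds for all $f\in H^{2s}_{\rm rad}$ with $M(f)\le m$.

The scaling \eqref{eq:scaling} preserves both $m$ and the product $(T_++T_-)|E(u_0)|$. We may therefore assume that $sE(u_0)=-B$. Then \eqref{eq:virial}, \eqref{eq:closed} and the conservation laws give
\begin{equation}\label{eq:osgood}
\frac d{dt}\cM(u(t))\le-2G\bigl(\cM(u(t))\bigr),\quad G(\tau):=B+c_0m^{1-2s}|\tau|^{2s}.
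\end{equation}
Divide by $G(\cM(u(t)))$ and integrate over $(-T_-,T_+)$. Since $2s>1$,
\begin{equation}\label{eq:final}
T_++T_-\le\int_{\R}\frac{d\tau}{G(\tau)}=CB^{-1}\bigl(Bm^{2s-1}\bigr)^{\frac1{2s}}<\infty.
\end{equation}
Multiplying by $|E(u_0)|=B/s$ gives \eqref{eq:lifespan}.
\end{proof}

\section{Strong instability of ground states}\label{sec:instability}

\begin{proof}[Proof of Corollary~\ref{cor:instability}]
The argument is the usual one, as in \cite{ND}. At the mass-critical exponent, the Pohozaev identities for ground states give $E(Q)=0$; see \cite{BHL,FLS}. Hence $E(cQ)=\frac12(c^2-c^q)\|Q\|_{\dot H^s}^2<0$ for $c>1$, and Corollary~\ref{cor:energy} applies.
\end{proof}

\appendix

\section{The virial inequality at energy regularity}\label{app:energy}

As in \cite[Appendix C]{ND}, we smooth the solution in space and show that the resulting error tends to zero. Here the error is estimated at fixed time, by Friedrichs' commutator argument together with \eqref{eq:hardy} and \eqref{eq:radial}.

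\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Normalize $sE(u_0)=-B$ as in Section~\ref{sec:blowup}, and fix a compact interval $I\subset(-T_-,T_+)$. Constants may now depend on $\sup_I\|u\|_{H^s}$, and all limits are taken as $\varepsilon\downarrow0$, uniformly on $I$. Let $J$ be convolution with a nonnegative radial $C_c^\infty$ mollifier at scale $\varepsilon\le1$, and put
\[
v:=Ju,\quad w:=J^2u.
\]
Both functions are radial and converge to $u$ in $H^s$, hence in $L^q$. Also $M(v)\le m$.

Since $F(u)\in C(I;L^{q'})\subset C(I;H^{-s})$, the equation gives $u\in C^1(I;H^{-s})$. Thus $v\in C^1(I;H^2)$ and $i\partial_tv=Lv-JF(u)$. By \eqref{eq:derivative},
\[
\frac d{dt}\cM(v)=2\cV(v)+2\mathcal E,\quad \mathcal E:=\re\ip{F(v)-JF(u)}{Av}.
\]
We claim that $\mathcal E\to0$. The identity \eqref{eq:potential} extends to $H^{2s}$ by continuity. Using it for $v$ and $w$, and writing $JAv=Aw+[J,A]v$, we obtain
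\[
\mathcal E=\frac{2s}{Nq}\int_{\R^N}b\bigl(|v|^q-|w|^q\bigr)dx
-\re\ip{F(u)}{[J,A]v}+\re\ip{F(w)-F(u)}{Aw}.
\]
The first term tends to zero by convergence in $L^q$.

For the second term, $X$ and $b$ are Lipschitz, so $|[J,A]v|\lesssim\varepsilon J(|\nabla_xv|+|v|)$. Since $H^{2s/q}\subset L^q$,
\[
\|[J,A]v\|_{L^q}\lesssim\varepsilon\|v\|_{H^{1+2s/q}}\lesssim\varepsilon^{s-2s/q}\to0.
\]

In the third term, the contribution of $\frac12bw$ tends to zero, again by convergence in $L^q$. It remains to treat $X\cdot\nabla_xw$. Put
\[
\beta:=p\Bigl(\frac N2-s\Bigr)\in(0,2s),\quad \alpha:=\max\{\beta-1,0\}<2s-1.
\]
By \eqref{eq:radial}, $|F(w)-F(u)|\lesssim|x|^{-\beta}|w-u|$. Moreover, $|X||x|^{-\beta}=|x|^{1-\beta}h\le|x|^{-\alpha}$. Hence \eqref{eq:hardy} gives
\[
|\ip{F(w)-F(u)}{X\cdot\nabla_xw}|
\lesssim\|w-u\|_{\dot H^\alpha}\|\nabla_xw\|_{L^2}
\lesssim\varepsilon^{s-\alpha}\varepsilon^{s-1}\to0.
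\]
This proves the claim.

Now apply \eqref{eq:closed} to $v$. Since $E(v)\to E(u_0)$ and $G\ge B>0$, for small $\varepsilon$ we have
\[
\frac d{dt}\cM(v)\le-2G(\cM(v))+o(1)\le-G(\cM(v))\quad\text{on }I.
\]
Therefore $|I|\le\int_\R d\tau/G(\tau)$. As $I$ is arbitrary, \eqref{eq:final} and \eqref{eq:lifespan} follow. The last assertion of the corollary is then a consequence of the local theory in Section~\ref{subsec:local}.
\end{proof}

\end{document}
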